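# Pair correlations and the normal fluid in a two-dimensional Fermi gas: a rigorous bound with the Gaussian exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decay of pair correlations in a two-dimensional lattice Fermi gas at nonzero temperature is studied without expanding in fluctuations. We prove that the decay exponent is at least $2T/(\pi\rho_*)$ in every equilibrium state. The stiffness $\rho_*$ is the kinetic sum rule minus a variational normal-fluid term. For an attractive gas with $N$ flavors, we show that $\rho_*/N$ is asymptotically at most the mean-field superfluid stiffness, including Landau's quasiparticle contribution. To leading order in $1/N$, the exponent of the Gaussian pair fluctuation theory is therefore a rigorous lower bound on the exact exponent. The distance is sent to infinity before $N$, so vortices and all other non-Gaussian fluctuations are included.

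*Keywords:* Two-dimensional Fermi gas; pair correlations; superfluid density; rigorous bounds

## 1. Introduction

Thermal fluctuations prevent a planar Fermi gas from forming a pair condensate. Its superfluid phase is recognized instead by a slow decay of the pair correlation function $F(r)$, which has been measured in ultracold $^6$Li [1]. The Berezinskii–Kosterlitz–Thouless (BKT) theory [2] predicts

$$F(r)\propto r^{-\eta},\qquad \eta=\frac{1}{n_s\lambda_T^2},\tag{1}$$

with $n_s$ the superfluid density of pairs and $\lambda_T^2=2\pi/T$ for pairs of unit mass. Only the superfluid part of the gas enters (1). The normal fluid does not help to maintain coherence.

For fermions, Eq. (1) was obtained from a long-wavelength action in Ref. [3]. Tempere and Klimin [4] computed the phase correlator from the full Gaussian pair fluctuation (GPF) action. They found numerically that its exponent approaches (1) with the mean-field $n_s$. Fluctuation corrections to $n_s$ were calculated later [5,6]. All these treatments expand about a state with a uniform phase. Such an expansion is formally controlled when the number $N$ of flavors is large [7]. At any fixed $N$, however, phase differences grow without bound with distance, so the expansion alone proves nothing about the limit $r\to\infty$.

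Rigorous results follow a different route. Koma and Tasaki [8] adapted the method of McBryan and Spencer [9] to bound $F$ by a power law in Hubbard models, and Ref. [10] treats general lattice systems. These exponents are set by the bare hopping and contain neither the density nor the normal fluid. There are also exact upper bounds on the superfluid stiffness [11,12], but they restrict $F$ only if (1) is assumed. We know of no rigorous bound on $F$ that contains the normal-fluid term.

In this paper we derive such a bound. For every $N$, including the physical case $N=1$, and for every coupling, imbalance and temperature $T>0$, the exact exponent obeys

$$\eta_N\ \ge\ \frac{2T}{\pi\rho_*},\tag{2}$$

with the variational stiffness $\rho_*$ of Eq. (10). We then estimate $\rho_*$ for many flavors. If the chemical potential imbalance satisfies $|\zeta|<(\sqrt2-1)\pi T$, which includes the balanced gas, we obtain

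$$\liminf_{N\to\infty}N\eta_N\ \ge\ \frac{2T}{\pi\rho_{\rm MF}}.\tag{3}$$

Here $\rho_{\rm MF}$ is the mean-field stiffness (21). Its continuum limit is four times the $n_s$ of Ref. [4], so the constant in (3) is exactly the GPF exponent. Both results bound $|F|$ from above. We do not prove a matching lower bound on $F$.

The idea is to remove from the current a part that is uncorrelated with every distant observable. The identity that allows this is a quantum relative of the Callen–Suzuki identities for Ising spins [13]. We combine it with local Ward identities, which were used for classical spins in Ref. [14]. Improving a current by a local trial function is familiar from the variational theory of diffusion coefficients [15].

## 2. Pair correlation function beyond the Gaussian approach

### 2.1. Model and variational stiffness

The contact interaction is regularized on the square lattice. We set $\hbar=k_B=1$, the fermion mass to $1/2$ and the lattice constant to $1$. The Hamiltonian is

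$$H=\sum_{x,x',\alpha,\sigma}(h_{xx'}-\sigma\zeta\delta_{xx'})\,\psi^\dagger_{x\alpha\sigma}\psi_{x'\alpha\sigma}-\frac UN\sum_xP_x^\dagger P_x,\qquad P_x=\sum_{\alpha=1}^N\psi_{x\alpha\downarrow}\psi_{x\alpha\uparrow}.\tag{4}$$

Here $U>0$, $\sigma=\pm1$ labels the spin, and $h$ has the dispersion $\xi_k=4-2\cos k_1-2\cos k_2-\mu$. In this section $N$ is fixed. The argument applies equally to any translation-invariant interaction of finite range that commutes with all site occupation numbers $n_x$.

We work in infinite volume. An equilibrium state $\omega$ is a state obeying the Kubo–Martin–Schwinger (KMS) condition at $\beta=1/T$. This includes all thermodynamic limits of Gibbs states. The exponent $\eta_N$ is the supremum of those $\eta$ for which some constant $C$ gives

$$|F(x)|\equiv|\omega(P_0^\dagger P_x)|\le C|x|^{-\eta}\tag{5}$$

for all $x\neq0$ and all equilibrium states.

Write $LX=[H,X]$, $\tau_t=e^{itL}$ and $\operatorname{Re}X=(X+X^\dagger)/2$. The translate of $X$ by $z$ is $X(z)$. For $f(\nu)=\int k(t)e^{i\nu t}dt$ we set $f(L)X=\int k(t)\tau_t(X)\,dt$. All kernels $k$ used below have Gaussian decay. If $a$ is local, the Lieb–Robinson bound [16] then shows that $f(L)a$ is *quasilocal*: operators supported within distance $\ell$ of $a$ approximate it in norm up to $O(e^{-c\ell})$.

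Take $g(\nu)=Q(\nu^2)e^{-\beta^2\nu^2}$ with a real polynomial $Q$. The KMS condition gives

$$\omega(a_+b)=\omega(b\,a_-),\qquad a_\pm=e^{\pm\beta L/2}g(L)\,a.\tag{6}$$

Conversely, suppose that a state satisfies (6) with $Q=1$ for all local $b$ and all time translates of local $a$. Fourier superposition in time gives $\omega((f(L)a)b)=\omega(b\,e^{-\beta L}f(L)a)$ for every $f\in C_c^\infty$. This is equivalent to the KMS condition [17, Prop. 5.3.12].

Replacing $b$ by $bX$ in (6), we obtain the basic identity

$$\omega\big(Z(a,b)\,X\big)=\omega\big(b\,[X,a_-]\big),\qquad Z(a,b)\equiv a_+b-b\,a_-.\tag{7}$$

Thus $Z(a,b)$ has zero mean, and its correlation with a distant operator of even fermion parity is exponentially small. This holds even in a critical phase. Note also that $Z(a,b)^\dagger=-Z(a^\dagger,b^\dagger)$.

Let $\delta_1,\delta_2$ be the lattice unit vectors. The bond current and the diamagnetic term are

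$$j_l=i\sum_{\alpha,\sigma}\big(\psi^\dagger_{\delta_l\alpha\sigma}\psi_{0\alpha\sigma}-\text{h.c.}\big),\qquad d_l=\sum_{\alpha,\sigma}\big(\psi^\dagger_{\delta_l\alpha\sigma}\psi_{0\alpha\sigma}+\text{h.c.}\big).\tag{8}$$

We also need the time-smoothed current

$$\bar\jmath_l=\bar g(L)j_l,\qquad \bar g(\nu)=\frac{\sinh(\beta\nu/2)}{\beta\nu/2}\,e^{-\beta^2\nu^2}.\tag{9}$$

A *trial normal current* is a pair $y=(y_1,y_2)$ of self-adjoint, number-conserving operators, each a finite sum of terms $Z(a,b)$ with local $a,b$. For a vector $e$, put $y_e=e\cdot y$ and $\bar\jmath_e=e\cdot\bar\jmath$. We define

$$\rho[y]=\sup_{\omega,\;|e|=1}\Big\{\sum_le_l^2\,\omega(d_l)-\beta\sum_z\operatorname{Re}\omega\big(y_e\,[2\bar\jmath_e(z)-y_e(z)]\big)\Big\},\qquad \rho_*=\inf_y\rho[y].\tag{10}$$

The supremum runs over translation-invariant equilibrium states. The sum over $z$ converges absolutely by (7). The choice $y=0$ gives the kinetic sum rule, and the second term plays the role of the normal density.

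### 2.2. Current fluctuations for a slow twist

Let $\vartheta$ be a real smooth function of compact support, and let $\theta(x)=\vartheta((x-x_0)/R)$. With the lattice gradient $\nabla$, define

$$G=\sum_x\theta(x)n_x,\quad \bar J=\sum_x\nabla\theta(x)\cdot\bar\jmath(x),\quad Y=\sum_x\nabla\theta(x)\cdot y(x),\quad W=\bar J-Y.$$

The interaction commutes with $G$. Hence

$$iLG=\sum_x\nabla\theta(x)\cdot j(x),\qquad [G,LG]=\sum_{x,l}(\nabla_l\theta(x))^2d_l(x).$$

We always take $Q=1$ in $G_\pm$ and $(n_x)_\pm$. Then $Z(G,1)=-i\beta\bar J$, and (7) becomes the Ward identity

$$\omega(\bar JX)=iT\,\omega([X,G_-]).\tag{11}$$

Since $\tau_t(G)-G$ is a time integral of $iLG$, the operators $G_\pm-G$ are sums of quasilocal terms centered on the support of $\nabla\theta$.

Now write $\omega(W^2)=\omega(\bar J^2)-\operatorname{Re}\omega(Y(2\bar J-Y))$. Applying (11) to the first term and (7) to the second turns both into sums of commutators that decay exponentially with distance. Expanding $\theta$ about each site gives

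$$\beta\,\omega(W^2)=\sum_x\omega\big(K_{\nabla\theta(x)}(x)\big)+O(1/R).\tag{12}$$

Here $K_v=K_v'-K_v''$ is quadratic in the vector $v$, with

$$K'_v=\operatorname{Re}\,i\sum_z(v\cdot z)\,[\bar\jmath_v,(n_z)_-],\qquad K''_v=\beta\operatorname{Re}\sum_z\sum_{(a,b)}b\,[2\bar\jmath_v(z)-y_v(z),\,a_-],$$

where $y_v=\sum_{(a,b)}Z(a,b)$. In $K'$, the constant term in the expansion of $\theta$ drops out, because number conservation gives $\sum_z[\bar\jmath_v,(n_z)_-]=0$. The remainder is $O(R^{-3})$ in norm at each of $O(R^2)$ sites. Equation (12) uses no property of the state other than (7) and (11).

We next show that every translation-invariant equilibrium state satisfies

$$\omega(K_v)\le\rho[y]\,|v|^2.\tag{13}$$

By (7), $\omega(K''_e)$ is the subtracted term in (10), so only $K'$ has to be estimated. Write $\omega(G\tau_t(G))=\int e^{i\nu t}p(d\nu)$. The measure $p$ is positive, and the KMS condition gives $p(-d\nu)=e^{-\beta\nu}p(d\nu)$. Since $\sinh s/s\le e^{s^2/6}$, we have $\bar g(\nu)^2\le\tanh(\beta\nu/2)/(\beta\nu/2)$. Therefore

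$$\beta\,\omega(\bar J^2)=\frac\beta2\int\nu^2\bar g^2(1+e^{-\beta\nu})\,p(d\nu)\le\int\nu(1-e^{-\beta\nu})\,p(d\nu)=\omega([G,LG]).$$

Use (12) with $y=0$ and let $R\to\infty$. Then stretch $\vartheta$ perpendicular to $e$, so that its gradient becomes parallel to $e$. This gives $\omega(K'_e)\le\sum_le_l^2\omega(d_l)$ and proves (13). Equations (12) and (13) also show that $\rho[y]\ge0$.

### 2.3. Summation over length scales

Fix $y$, a number $\rho>\rho[y]$, and parameters $\lambda>1$ and $0<\varepsilon<1$. Choose $\vartheta(u)$ equal to $1$ on a neighborhood of $|u|\le1$ and equal to $0$ on a neighborhood of $|u|\ge\lambda$. The infimum of $D=\int|\nabla\vartheta|^2$ over such profiles is $2\pi/\ln\lambda$.

Let $A=P_0^\dagger P_x$ and $r=|x|$. Let $M$ be the largest integer with $r^\varepsilon\lambda^M\le r/2$. For each radius $R=r^\varepsilon\lambda^n$ with $0\le n<M$, take the two twists $\vartheta(z/R)$ and $-\vartheta((z-x)/R)$. Label them by $k=1,\dots,2M$. Each satisfies $[G_k,A]=2A$. Their gradients are supported in annuli separated from one another, and from $0$ and $x$, by distances of at least $cr^\varepsilon$.

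For a parameter $\kappa>0$, introduce

$$\Pi_0=1,\qquad \Pi_k=(1+i\kappa W_k)\,\Pi_{k-1}.\tag{14}$$

We write $\simeq$ for equality up to $O(e^{-cr^\varepsilon})$ with some $c>0$. Since $\|W_k\|=O(r)$ and $M=O(\ln r)$, the products (14) have norm $e^{O(\ln^2r)}$. Multiplication by them therefore preserves $\simeq$.

The operator $\Pi_{k-1}$ commutes, in the sense of $\simeq$, with quasilocal operators centered near annulus $k$. It also commutes in this sense with $G_k$ and $(G_k)_\pm$. The reason is that $\theta_k$ is constant near all the other annuli, and $\bar\jmath$ and $y$ conserve particle number.

**Gain from one annulus.** Put $X=\Pi_{k-1}A$. Equation (7) gives $\omega(Y_kX)\simeq0$, and (11) gives $\omega(\bar J_kX)\simeq-2iT\omega(X)$. By induction,

$$\omega(\Pi_{2M}A)\simeq(1+2\kappa T)^{2M}F(x).\tag{15}$$

The gain is independent of the trial normal current.

**Cost of one annulus.** Let $\mathcal N_k=\omega(\Pi_k^\dagger\Pi_k)$, and define the states $\omega_k(X)=\omega(\Pi_{k-1}^\dagger X\Pi_{k-1})/\mathcal N_{k-1}$. Then, exactly,

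$$\mathcal N_k=\mathcal N_{k-1}\big[1+\kappa^2\omega_k(W_k^2)\big]\ge1.\tag{16}$$

We claim that for large $r$, uniformly in $k$ and $\omega$,

$$\omega_k(W_k^2)\le T\rho D.\tag{17}$$

Let $a$ be either $G_k$ or a fixed time translate of a local operator near annulus $k$. Let $b$ have norm bounded by a power of $r$. With $\Pi=\Pi_{k-1}$,

$$\omega(\Pi^\dagger a_+b\,\Pi)\simeq\omega(a_+\Pi^\dagger b\,\Pi)=\omega(\Pi^\dagger b\,\Pi\,a_-)\simeq\omega(\Pi^\dagger b\,a_-\Pi).\tag{18}$$

As $\mathcal N_{k-1}\ge1$, the state $\omega_k$ obeys (6) for these operators up to a negligible error. Consequently (12) holds for $\omega_k(W_k^2)$.

Cover the annulus by disjoint squares of side $\lfloor\sqrt R\rfloor$. Replacing $\nabla\theta$ by a constant on each square changes (12) by $O(R^{-1/2})$. Each square then contributes through the state $\bar\omega(X)$ obtained by averaging $\omega_k(X(z))$ over its sites $z$.

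Consider any sequence of such states with $r\to\infty$. Every weak-$*$ limit point is translation invariant, because the squares grow. It is also an equilibrium state, by (18) and the converse of (6). Hence it obeys (13). Compactness of the state space now gives $\bar\omega(K_v)\le(\rho[y]+o(1))|v|^2$, uniformly in $\omega$, $k$ and the square. Summing over the squares proves (17).

**The exponent.** Since $A$ commutes with $\Pi_{2M}$ up to a negligible error, the Cauchy–Schwarz inequality bounds the left side of (15) by $\|A\|\mathcal N_{2M}^{1/2}$, up to such an error. Insert (16) and (17), and choose $\kappa=2/(\rho D)$. This yields

$$|F(x)|\le\|P_0\|^2\Big(1+\frac{4T}{\rho D}\Big)^{-M}+O(e^{-cr^\varepsilon}).\tag{19}$$

Here $M=(1-\varepsilon)\ln r/\ln\lambda+O(1)$. Letting $\varepsilon\to0$ and $D\to2\pi/\ln\lambda$, we find

$$\eta_N\ge\frac1{\ln\lambda}\ln\Big(1+\frac{2T\ln\lambda}{\pi\rho}\Big).$$

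The limits $\lambda\to1$ and $\rho\to\rho[y]$, followed by optimization over $y$, prove (2). If $\rho_*=0$, the decay is faster than any power.

## 3. Results and discussion

We now estimate $\rho_*$ for many flavors and compare (2) with the Gaussian theory. The parameters $U,\mu,T$ and $|\zeta|<(\sqrt2-1)\pi T$ are fixed. Write $\int_k=\int d^2k/(2\pi)^2$ for the Brillouin zone integral, and set

$$E_k=\sqrt{\xi_k^2+\Delta^2},\qquad \chi(E)=\frac{\sinh\beta E}{\cosh\beta E+\cosh\beta\zeta}.$$

The gap $\Delta$ is the positive solution of

$$\frac1U=\int_k\frac{\chi(E_k)}{2E_k}\tag{20}$$

if one exists, and $\Delta=0$ otherwise. The mean-field stiffness per flavor is

$$\rho_{\rm MF}=\int_k\Big[\frac{\partial^2\xi_k}{\partial k_1^2}\Big(1-\frac{\xi_k}{E_k}\chi(E_k)\Big)-\Big(\frac{\partial\xi_k}{\partial k_1}\Big)^2\chi'(E_k)\Big].\tag{21}$$

Its last term is Landau's normal-fluid contribution. Sections 3.1–3.3 prove that

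$$\limsup_{N\to\infty}\rho_*/N\le\rho_{\rm MF},\tag{22}$$

which together with (2) gives (3).

With the Nambu fields $(\Psi_1,\Psi_2)=(\psi_\uparrow,\psi_\downarrow^\dagger)$, our trial normal current is

$$y_l=\operatorname{Re}\,\frac i2\sum_{\alpha}\sum_{n=1,2}\Big[Z(\Psi^\dagger_{\delta_l\alpha n},\Psi_{0\alpha n})-Z(\Psi^\dagger_{0\alpha n},\Psi_{\delta_l\alpha n})\Big],\tag{23}$$

where $Q$ is independent of $N$. The expression in (10) is affine in $\omega$. It is invariant under flavor permutations, the fermion parity of each flavor, and global phase rotations. By averaging, it is enough to consider translation-invariant equilibrium states $\omega_N$ with all these symmetries.

### 3.1. Equilibrium states for many flavors

For a classical field $\Delta_x$, consider one flavor with the Hamiltonian

$$\Psi^\dagger(\mathcal H-\zeta)\Psi,\qquad \mathcal H=\begin{pmatrix}h&-\Delta_x\\-\bar\Delta_x&-h\end{pmatrix}.$$

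For $\Delta_x=\Delta e^{i\varphi}$, denote it by $H_\varphi$. Being quadratic, it has a unique equilibrium state $\langle\cdot\rangle_\varphi$ [17]. The gap equation says that $U\langle\psi_{x\downarrow}\psi_{x\uparrow}\rangle_\varphi=\Delta e^{i\varphi}$.

We show that for parity-even one-flavor operators $q_1,\dots,q_n$ placed in distinct flavors,

$$\lim_{N\to\infty}\omega_N(q_1\cdots q_n)=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\langle q_1\rangle_\varphi\cdots\langle q_n\rangle_\varphi.\tag{24}$$

The argument combines the standard treatment of mean-field systems [18] with a concavity argument of the kind used in Ref. [19].

By Størmer's theorem [20], every limit point of $\omega_N$ is a unique mixture $\int\gamma^{\otimes\infty}m(d\gamma)$ of products of even one-flavor states $\gamma$. The measure $m$ inherits invariance under translations and phase rotations. Put $\Delta_x^\gamma=U\gamma(\psi_{x\downarrow}\psi_{x\uparrow})$, so that $|\Delta^\gamma_x|\le U$.

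The spectrum of $\mathcal H$ is symmetric about zero. On a periodic square $\Lambda$, the mean-field potential is therefore, up to a field-independent constant,

$$\Omega_\Lambda[\Delta_x]=\sum_x\frac{|\Delta_x|^2}U-\operatorname{Tr}\Phi(\mathcal H^2),\qquad \Phi(s)=\frac T2\ln\big(\cosh\beta\sqrt s+\cosh\beta\zeta\big).$$

The limiting free energy per flavor of $\gamma^{\otimes N}$ in $\Lambda$ equals $\Omega_\Lambda[\Delta^\gamma]+TS_\Lambda^{\rm rel}(\gamma)$. Here $S^{\rm rel}_\Lambda\ge0$ is the entropy of $\gamma$ relative to the Gibbs state in the field $\Delta^\gamma$.

A translation-invariant state is an equilibrium state if and only if it minimizes the free energy density. Moreover, its entropy in $\Lambda$ is at least $|\Lambda|$ times its entropy density [21]. By subadditivity over flavors and affinity of the mean entropy, the limiting entropy of $\omega_N$ per flavor in $\Lambda$ is at most the $m$-average of the entropy of $\gamma$. Comparing $\omega_N$ with the trial state $\langle\cdot\rangle_0^{\otimes N}$, and letting $N\to\infty$, thus gives

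$$\int\big(\Omega_\Lambda[\Delta^\gamma]-\Omega_\Lambda[\Delta]+TS^{\rm rel}_\Lambda(\gamma)\big)\,m(d\gamma)\le o(|\Lambda|).\tag{25}$$

The product formula for the hyperbolic cosine gives

$$\Phi''(s)=-T\sum_{n\ge0}\operatorname{Re}\big[s+((2n+1)\pi T+i\zeta)^2\big]^{-2}.$$

For $s\ge0$ and $|\zeta|<\pi T\tan(\pi/8)=(\sqrt2-1)\pi T$, each bracket has argument smaller than $\pi/4$ in modulus. Hence $\Phi''<0$. In particular, $\Phi'(E^2)=\chi(E)/4E$ is decreasing, so (20) has at most one positive solution.

The spectra involved are bounded uniformly in $\Lambda$. Let $\mathcal H_0$ be the matrix for the constant field $\Delta$, and put $B=\mathcal H^2-\mathcal H_0^2$. Klein's trace inequality gives, with some $c>0$,

$$\operatorname{Tr}\Phi(\mathcal H^2)\le\operatorname{Tr}\Phi(\mathcal H_0^2)+\operatorname{Tr}\big(\Phi'(\mathcal H_0^2)B\big)-c\operatorname{Tr}B^2.$$

The diagonal blocks of $B$ are $|\Delta_x|^2-\Delta^2$. The off-diagonal blocks are the commutator of the field with $h$ and its adjoint. By (20), the linear term cancels $\sum_x(|\Delta_x|^2-\Delta^2)/U$ up to $o(|\Lambda|)$. If $\Delta=0$, what remains is nonnegative. Therefore

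$$\Omega_\Lambda[\Delta^\gamma]-\Omega_\Lambda[\Delta]\ge c\sum_x\big(|\Delta^\gamma_x|^2-\Delta^2\big)^2+c\sum_{\langle xx'\rangle}|\Delta^\gamma_x-\Delta^\gamma_{x'}|^2-o(|\Lambda|).\tag{26}$$

Equations (25) and (26), with the translation invariance of $m$, imply that almost every $\gamma$ has $\Delta^\gamma_x=\Delta e^{i\varphi}$ with a constant phase. They also give $\int S^{\rm rel}_\Lambda\,dm=o(|\Lambda|)$.

Rotate each $\gamma$ to $\varphi=0$. The two-flavor state $\int\gamma\otimes\gamma\,dm$ is then translation invariant. By convexity, it has zero relative entropy density with respect to the Gibbs states of two copies of $H_0$. It is thus their equilibrium state $\langle\cdot\rangle_0\otimes\langle\cdot\rangle_0$. For each even self-adjoint $q$, it follows that $\gamma(q)$ has mean $\langle q\rangle_0$ and variance zero. Undoing the rotation proves (24).

### 3.2. Freezing the pair field

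The normal-fluid term in (10) is a fluctuation quantity, so (24) alone does not determine it. The response of the pair field could contribute at the same order in $N$. We show that inversion symmetry removes this response.

Let $a,b,u,u'$ be local linear combinations of the creation and annihilation operators of one flavor, with superscripts indicating the flavor. Consider

$$V(s,s')=\sum_\alpha\sum_{(u,u')}\tau_s(u^\alpha)\,\tau_{s'}(u'^{\,\alpha}),$$

where the finite sum $\sum u\otimes u'$ changes sign under inversion about a bond center. Both $\bar\jmath_l$ and (23) are sums of time integrals of such operators against kernels with Gaussian decay. By (7) and flavor symmetry, the normal-fluid term per flavor is built from such integrals of

$$\Gamma_N(s,s',t)=\sum_z\omega_N\big(b^1\,[V(s,s')(z),\tau_t(a^1)]\big).\tag{27}$$

We claim that $|\Gamma_N|\le Ce^{C(|s|+|s'|+|t|)}$ with $C$ independent of $N$, and that

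$$\lim_{N\to\infty}\Gamma_N=\int\frac{d\varphi}{2\pi}\sum_z\big\langle b\,[V^\varphi(s,s')(z),\tau^\varphi_t(a)]\big\rangle_\varphi.\tag{28}$$

The superscript $\varphi$ denotes a single flavor evolving with $H_\varphi$.

**Uniform bounds.** With $\hat\Delta_x=UP_x/N$, the equations of motion for each flavor are

$$L\psi_\uparrow=-(h-\zeta)\psi_\uparrow+\psi_\downarrow^\dagger\hat\Delta,\qquad L\psi_\downarrow=-(h+\zeta)\psi_\downarrow-\psi_\uparrow^\dagger\hat\Delta.\tag{29}$$

Thus $L^nu$ is a sum of monomials of degree at most $2n+1$, whose coefficients have absolute sum at most $C^{n+1}n!$. Translations and flavor permutations act transitively on the pairs $(z,\alpha)$. Hence, in $\sum_{z,\alpha}L^nu^\alpha(z)$, the monomials containing any given field also have total weight at most $C^{n+1}n!$, counted with multiplicity.

Let $\mathcal I(X)=\sum_c\|[c,X\}\|$. Here $c$ runs over all creation and annihilation operators, and $[\cdot,\cdot\}$ is the graded commutator. The Leibniz rule gives

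$$\sum_{z,\alpha}\big\|[L^nu^\alpha(z),X\}\big\|\le C^{n+1}n!\;\mathcal I(X).$$

The case $n=1$ and Gronwall's inequality give $\mathcal I(\tau_tX)\le e^{C|t|}\mathcal I(X)$ for local $X$. Also $\mathcal I(L^na)\le C^{n+1}n!$. Combining these estimates,

$$\big|\partial_s^{n_1}\partial_{s'}^{n_2}\partial_t^{n_3}\Gamma_N\big|\le C^{n_1+n_2+n_3+1}\,n_1!\,n_2!\,n_3!\;e^{C(|s|+|s'|+|t|)}.\tag{30}$$

This contains the claimed bound. It also shows that the $\Gamma_N$ are analytic and locally uniformly bounded in a fixed complex neighborhood of $\mathbb R^3$. By Montel's theorem and uniqueness of analytic continuation, it suffices to prove (28) for each derivative at the origin. We must therefore find the limit of

$$\sum_z\omega_N\big(b^1[V(z),L^{n_3}a^1]\big),\qquad V=\sum_\alpha\sum_{(u,u')}(L^{n_1}u^\alpha)(L^{n_2}u'^{\,\alpha}).\tag{31}$$

The sum over $z$ is now finite.

**Limit of the derivatives.** Call an operator *collective* if it is a fixed polynomial in $1/N$ and in flavor averages $\bar q=N^{-1}\sum_\alpha q^\alpha$ of local bilinears. We have

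$$N[\bar q,\bar q']=\overline{[q,q']},\qquad N[\bar q,u^\alpha]=[q,u]^\alpha.\tag{32}$$

By the first relation, $L$ maps collective operators to collective operators.

A collective operator $O$ defines the polynomial $O(\gamma)=\lim_N\gamma^{\otimes N}(O)$. Let $O_\varphi$ be its value at $\langle\cdot\rangle_\varphi$. Let $dO$ be its differential there, which is a one-flavor bilinear defined up to a constant. By (24) and (32), the limit of (31) is found by making the replacements

$$O\to O_\varphi,\qquad N[O,u]\to[dO,u],\qquad N[O,O']\to\langle[dO,dO']\rangle_\varphi,\tag{33}$$

taking the expectation in $\langle\cdot\rangle_\varphi$, and averaging over $\varphi$.

Let $\hat\Delta^{(p)}_x$ enumerate the operators $L^n\hat\Delta_x$ and $L^n\hat\Delta^\dagger_x$ for $n\ge0$. By (29), each term of $L^nu^\alpha$ is a product of one field of flavor $\alpha$ and factors $\hat\Delta_x^{(p)}$. The gap equation gives $(\hat\Delta_x)_\varphi=\Delta e^{i\varphi}$ and $(LO)_\varphi=\langle[H_\varphi,dO]\rangle_\varphi=0$. Replacing these factors by their values therefore reproduces the evolution with $H_\varphi$.

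Reordering with (32) shows that $V/N$ is collective. Its differential equals $V^\varphi$ plus a finite linear combination of the $d\hat\Delta_x^{(p)}$. Summing over translates,

$$\sum_zd\big(V(z)/N\big)=\sum_zV^\varphi(z)+\sum_pc_p\sum_zd\hat\Delta_z^{(p)},\tag{34}$$

with numbers $c_p$. These sums act on local operators through commutators.

Inversion about any site preserves $H$, $H_\varphi$ and $\langle\cdot\rangle_\varphi$. The left side of (34) and the first term on the right are odd under it. The last term is even, and so it vanishes.

Now expand the commutator in (31) by the Leibniz rule. A term in which $V$ acts on a factor $\hat\Delta_x^{(p)}$ contains $\sum_z\langle[V^\varphi(z),d\hat\Delta_x^{(p)}]\rangle_\varphi$. This vanishes by inversion about $x$. The terms in which $V$ acts on the remaining fermion field give exactly the corresponding derivative of the right side of (28). This proves (28).

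### 3.3. The Landau term

The exponential bound on $\Gamma_N$ is integrable against the Gaussian kernels. By dominated convergence and (7) for $H_\varphi$, the normal-fluid term in (10), divided by $N$, tends to its value for one flavor with Hamiltonian $H_\varphi$.

For this quadratic Hamiltonian, $Z(a,b)=(a_++a_-)b-\{a_-,b\}$ and the anticommutator is a number. Put $v_k=e\cdot\nabla_k\xi_k$ and $w(\nu)=g(\nu)\cosh(\beta\nu/2)$. Up to constants,

$$\sum_zy_e(z)=\int_kv_k\,\Psi_k^\dagger\,w(\mathcal H_k-\zeta)\,\Psi_k,\qquad \sum_z\bar\jmath_e(z)=\int_kv_k\,\Psi_k^\dagger\Psi_k.$$

The second formula holds because the total current commutes with $H_\varphi$ and $\bar g(0)=1$. Since $y_e$ has zero mean, Wick's theorem gives

$$\beta\sum_z\big\langle y_e\,[2\bar\jmath_e(z)-y_e(z)]\big\rangle_\varphi=-\int_kv_k^2\sum_{\nu=\pm E_k-\zeta}\big[1-(1-w(\nu))^2\big]\,n_F'(\nu),\tag{35}$$

where $n_F$ is the Fermi function. The identity $-\sum_\pm n_F'(\pm E-\zeta)=\chi'(E)$ identifies this, for $w=1$, with the Landau term of (21).

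By (24), $\omega_N(d_l)/N$ tends to the first term of (21). Square symmetry removes the dependence on $e$. These limits hold for every symmetric sequence $\omega_N$, and hence for sequences approaching the supremum in (10). We conclude that

$$\lim_{N\to\infty}\frac{\rho[y]}N=\rho_{\rm MF}+\int_k\Big(\frac{\partial\xi_k}{\partial k_1}\Big)^2\sum_{\nu=\pm E_k-\zeta}(1-w(\nu))^2\,|n_F'(\nu)|.\tag{36}$$

The quasiparticle spectrum is bounded. By the Weierstrass theorem, $Q$ can be chosen to make $w$ uniformly as close to $1$ on it as we wish. This proves (22), and with it (3).

### 3.4. Comparison with the Gaussian theory and with earlier bounds

Restore the lattice constant and send it to zero at fixed $\mu,\zeta,\Delta$ and $T$. Then $\xi_k\to k^2-\mu$, and (21) tends to $4n_s$, where

$$n_s=\frac1{4\pi}\int_0^\infty k\,dk\,\Big[1-\frac{\xi_k}{E_k}\chi(E_k)-k^2\chi'(E_k)\Big].\tag{37}$$

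This is the superfluid density used in Ref. [4]. The right side of (3) becomes $1/(n_s\lambda_T^2)$. With $N$ flavors the GPF action is multiplied by $N$, so its exponent is $1/(Nn_s\lambda_T^2)$. The bound thus reproduces the Gaussian exponent with its full dependence on coupling and temperature, and we expect the constant in (3) to be optimal.

Integration by parts turns (21) into

$$\rho_{\rm MF}=\int_k\Big(\frac{\partial\xi_k}{\partial k_1}\Big)^2\frac{\Delta^2}{E_k^2}\Big[\frac{\chi(E_k)}{E_k}-\chi'(E_k)\Big].\tag{38}$$

This vanishes with the gap, and (3) gives $N\eta_N\to\infty$ when $\Delta=0$. For the ideal gas, the calculation of Section 3.3 is exact at every $N$ and gives $\rho_*=0$, although the total current is conserved.

The method of Refs. [8,10] estimates the hopping by its operator norm. For many flavors it gives an exponent of order $T/N$ in lattice units, regardless of density and gap. The exponent (3) is larger by a factor of order $1/\rho_{\rm MF}$. This factor diverges in the dilute limit relevant to atomic gases, and also as the gap closes. A bound based on the mean kinetic energy would miss the second divergence, which comes entirely from the normal fluid.

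The limits are taken in a definite order: infinite volume, then $r\to\infty$, then $N\to\infty$, and the continuum limit last. We give no rate of convergence in $N$. For $N=1$ the rigorous statement is (2), and $\rho_*$ need not be close to its mean-field value.

## 4. Conclusions

We have bounded the pair correlations of a two-dimensional lattice Fermi gas by a power law whose exponent contains a variational superfluid stiffness. The normal fluid is removed by an exact consequence of the KMS condition, with no assumption about relaxation or quasiparticles. For many flavors, the bound yields the exponent of the Gaussian pair fluctuation theory, including the Landau term. To leading order in $1/N$, fluctuations beyond the Gaussian approximation therefore cannot make the asymptotic decay slower than that theory predicts. The opposite inequality would also establish the existence of the BKT phase in this model, and it is not proved here.
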